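\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HFLh}{\widehat{HFL}}
\title{On links with large $L$-space surgeries of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all large surgeries on a link in $S^3$, with arbitrary signs, are $L$-spaces if and only if the link is a forest of unknots. More strongly, if a link and its mirror image are both $L$-space links, then the link is a forest of unknots or contains the Borromean rings. We classify such links when they have at most one Borromean sublink, and in particular when they have at most five components. This extends a theorem of Beibei Liu on links with two components.
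\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Ozsv\'ath and Szab\'o showed in \cite{OSlens} that a positive $L$-space surgery determines the knot Floer homology of a knot in terms of its Alexander polynomial. One consequence is that the unknot is the only knot with both positive and negative $L$-space surgeries. In this paper we ask which links play the role of the unknot in this statement.

We use coefficients in $\F=\Z/2\Z$. The letter $L$ denotes an oriented link $L_1\sqcup\dots\sqcup L_n$ in $S^3$, with mirror image $\overline L$ and linking numbers $l_{ij}$. We write $L^i$ for $L\setminus L_i$. A rational homology sphere $Y$ is an $L$-space if $\dim\widehat{HF}(Y)=|H_1(Y)|$.

\begin{defn}
Let $\varepsilon\in\{\pm1\}^n$. We say that $L$ has \textbf{type} $\varepsilon$ if the integral surgery $S^3_{p_1,\dots,p_n}(L)$ is an $L$-space whenever all the $\varepsilon_ip_i$ are sufficiently large. An \textbf{$L$-space link} is a link of type $(1,\dots,1)$. We call $L$ \textbf{two-sided} if $L$ and $\overline L$ are both $L$-space links, that is, if $L$ has types $(1,\dots,1)$ and $(-1,\dots,-1)$.
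\end{defn}

$L$-space links were introduced by Gorsky and N\'emethi \cite{GNalg}. Links of other types are the generalized $L$-space links of Yajing Liu \cite{YLiu}. In contrast with the case of knots, the set of $L$-space surgeries on a non-trivial $L$-space link may be unbounded below. For two components this was studied in \cite{YLiu}, \cite{GNsurg} and \cite{BLiu}, and for two-bridge links the sets were recently found in \cite{SZ}. The closest result to ours is due to Beibei Liu \cite{BLiu}: a non-trivial two-component $L$-space link with very negative $L$-space surgeries is the Hopf link.

We know of no corresponding result for an arbitrary number of components, and two examples show that new behavior appears. The Borromean rings are amphichiral and form an $L$-space link \cite{YLiu}, so they are two-sided. Agol \cite{Agol} proved that flat fully augmented chainmail links have a type $\varepsilon$ with mixed signs. These links are amphichiral, so they also have type $-\varepsilon$, and infinitely many of them are hyperbolic.

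\begin{defn}
A component of $L$ is \textbf{removable} if it bounds a disk that meets the rest of $L$ transversely in at most one point. Thus it is either a split unknot or a meridian of another component. A \textbf{forest of unknots} is a link built from the empty link by repeatedly adding removable components.
\end{defn}

Forests of unknots are the split unions of unknots and connected sums of Hopf links. The name is from \cite{XZ}. Our first theorem applies to all links in $S^3$.

\begin{thm}\label{thm:all}
The following are equivalent.
\begin{enumerate}
\item There is an $N$ such that $S^3_{p_1,\dots,p_n}(L)$ is an $L$-space whenever $|p_i|\ge N$ for all $i$.
\item $L$ is a forest of unknots.
\end{enumerate}
\end{thm}

Most of this follows from only two of the $2^n$ choices of sign. The \textbf{linking graph} of $L$ has a vertex for each component and an edge $ij$ whenever $l_{ij}\neq0$. A \textbf{Borromean sublink} is a sublink isotopic to the Borromean rings.

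\begin{thm}\label{thm:structure}
Let $L$ be two-sided.
\begin{enumerate}
\item Every $l_{ij}$ is $0$ or $\pm1$, and the linking graph is a forest.
\item A Borromean sublink meets each tree of this forest in at most one vertex. Distinct Borromean sublinks have no component in common.
\item A component that has degree at most one in the linking graph, and lies in no Borromean sublink, is removable.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:class}
Suppose that $L$ has at most one Borromean sublink, or that $n\le5$. Then $L$ is two-sided if and only if it is built from the empty link or from the Borromean rings by repeatedly adding removable components. In particular, every two-sided link is a forest of unknots or contains the Borromean rings.
\end{thm}

\begin{rem}
Theorem \ref{thm:class} falls short of classifying all two-sided links. For non-split links with two or more disjoint Borromean sublinks we have the restrictions of Theorem \ref{thm:structure}, but we do not determine the isotopy types. This case does not affect Theorem \ref{thm:all}.
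\end{rem}

The method comes from Dawra's paper \cite{Dawra}. He encodes an $L$-space link by a lattice graph whose edges are labeled $0$ or $1$, and reads off $\HFLh$ from this graph in extremal Alexander gradings. He then rules out two-bridge links by computing the Maslov grading of an extremal group a second time, using the fact that they are alternating. We take the second computation from the mirror image, and we apply the comparison to a whole extremal face, where it can be fed into an induction on sublinks. Put
\[
a_i=a_i(L)=\max\{s_i:\HFLh(L,s)\neq0\}.
\]
In Section \ref{sec:weight} we attach a number $\gamma(L)\ge0$ to each $L$-space link, and the comparison takes the following form.

\begin{thm}\label{thm:ineq}
If $L$ is two-sided, then for every $i$
\[
2a_i(L)+\gamma(L^i)+\gamma(\overline{L^i})\le n-1.
\]
\end{thm}

Section \ref{sec:hom} contains two lemmas on free complexes. Section \ref{sec:weight} recalls the facts we need about link Floer homology and proves Theorem \ref{thm:ineq}. Theorems \ref{thm:structure} and \ref{thm:class} are proved in Section \ref{sec:proof}. In Section \ref{sec:app} we prove Theorem \ref{thm:all} and give applications to amphichiral links.

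\section{Homological preliminaries}\label{sec:hom}

Let $R_n=\F[U_1,V_1,\dots,U_n,V_n]$. We give it a multigrading $A$ and a grading $\delta$ by
\[
A(V_i)=e_i,\qquad A(U_i)=-e_i,\qquad \delta(U_i)=\delta(V_i)=-1,
\]
where $e_i$ is the $i$th coordinate vector. In this section $C$ is a finitely generated free graded complex over $R_n$ whose differential preserves $A$ and lowers $\delta$ by one. We write $\widehat C$ for the result of setting all the variables to zero.

\begin{lem}\label{lem:koszul}
If $H_*(C)$ vanishes in $\delta$-grading $d$, then so does $H_*(\widehat C)$.
\end{lem}

\begin{proof}
Let $x$ be one of the variables. Since both $x$ and the differential have degree $-1$, the short exact sequence $0\to C\xrightarrow{x}C\to C/xC\to0$ gives an exact sequence
\[
H_d(C)\to H_d(C/xC)\to H_d(C).
\]
So $H_d(C/xC)=0$. The complex $C/xC$ is free over the remaining variables, and we repeat the argument.
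\end{proof}

The next lemma is the form in which we use Dawra's comparison of the hat and minus theories in extremal gradings \cite[Section 3]{Dawra}.

\begin{lem}\label{lem:top}
Suppose that $H_*(\widehat C)\neq0$, and let $a$ be the largest value of $A_i$ on it. Then $H_*(C/V_iC)$ vanishes where $A_i>a$. Every $\delta$-grading that occurs in the part of $H_*(\widehat C)$ with $A_i=a$ also occurs in the part of $H_*(C/V_iC)$ with $A_i=a$. In particular the latter part is nonzero.
\end{lem}

\begin{proof}
After cancelling the unit entries of the differential, we may assume that $\widehat C$ has zero differential. Then every basis element of $C$ has $A_i\le a$. The only variable that raises $A_i$ is $V_i$, so $C/V_iC$ is zero where $A_i>a$. Its part $E$ with $A_i=a$ is a free complex over the variables $U_j,V_j$ with $j\neq i$, generated by the basis elements with $A_i=a$. Thus $\widehat E$ is the part of $\widehat C$ with $A_i=a$. Apply Lemma \ref{lem:koszul} to $E$.
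\end{proof}

\section{The weight function}\label{sec:weight}

Let $\HH(L)=\prod_i\bigl(\Z+\frac12\sum_{j\ne i}l_{ij}\bigr)$. For a vector $s$ we write $|s|=\sum s_j$ and $\|s\|=\sum|s_j|$, and $s^i$ denotes $s$ with its $i$th coordinate deleted. Put $\lambda_i=(l_{ij})_{j\neq i}$ and $\ell=\sum_{i<j}l_{ij}$.

Let $C=\mathcal{CFL}(L)$ be the full link Floer complex over $R_n$ (see \cite{OSlinks}, \cite{BLZ}). It has an Alexander grading $A$ with values in $\HH(L)$ and a Maslov grading $M$, with $M(U_i)=-2$ and $M(V_i)=0$. We set
\[
\delta=M-|A|+\ell/2 .
\]
Then $C$ is a complex as in Section \ref{sec:hom}, and $H_*(\widehat C)=\HFLh(L)$. By \cite[Section 8]{OSlinks}, the support of $\HFLh(L)$ is symmetric under $s\mapsto-s$, so $a_i\ge0$. Also by \cite[Section 8]{OSlinks},
\[
\HFLh_M(L,s)\cong\HFLh_{2|s|-M+1-n}(\overline L,s).
\]
Mirroring changes the sign of $\ell$, so in terms of $\delta$ this says
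\begin{equation}\label{eq:mirror}
\HFLh_{\delta}(L,s)\cong\HFLh_{1-n-\delta}(\overline L,s).
\end{equation}
In particular $a_i(\overline L)=a_i(L)$.

For the rest of this section $L$ is an $L$-space link. We use the following standard facts; see \cite{GNlattice}, \cite{YLiu}, \cite{Dawra} and \cite[Section 3]{BG}.
\begin{itemize}
\item Every sublink of $L$ is an $L$-space link. Hence sublinks of two-sided links are two-sided.
\item In each Alexander grading $s$, the homology of $C$ is $\F[U]$, where $U$ acts as any of the products $U_iV_i$. The generator has Maslov grading $-2H_L(s)$ for an integer $H_L(s)$.
\item $H_L(-s)=H_L(s)+|s|$, and $H_L(s)=H_{L^i}(s^i-\lambda_i/2)$ when $s_i$ is large. For the empty link, $H=0$.
\item If $n\ge2$, then the numbers $\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}H_L(s-\sum_{i\in I}e_i)$ are the coefficients of the multivariable Alexander polynomial $\Delta_L$, up to an overall sign and shift.
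\end{itemize}

\begin{defn}
The \textbf{weight function} of $L$ is $W_L(s)=2H_L(s)+|s|-\ell/2$. We put $\gamma(L)=\min_sW_L(s)$.
\end{defn}

The generator of $H_*(C)$ in Alexander grading $s$ has $\delta=-W_L(s)$. The facts above give
\begin{equation}\label{eq:sym}
W_L(-s)=W_L(s),\qquad W_L(s)=W_{L^i}(s^i-\lambda_i/2)+s_i\quad\text{for $s_i$ large.}
\end{equation}
That the minimum $\gamma(L)$ exists will follow from Lemma \ref{lem:gamma}. The two alternatives in the next lemma are Dawra's edge labels $0$ and $1$.

\begin{lem}\label{lem:edge}
For all $s$ and $i$, one of the following holds.
\begin{enumerate}
\item $W_L(s-e_i)=W_L(s)-1$, and $H_*(C/V_iC)$ is zero in Alexander grading $s$.
\item $W_L(s-e_i)=W_L(s)+1$, and $H_*(C/V_iC)$ in Alexander grading $s$ is $\F$, with $\delta=-W_L(s)$.
\end{enumerate}
Moreover, $a_i$ is the largest value of $s_i$ for which the second case occurs.
\end{lem}

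\begin{proof}
Since $U_iV_i$ acts injectively on $H_*(C)$, so do $U_i$ and $V_i$. Both have $\delta=-1$, so $W_L(s)$ and $W_L(s-e_i)$ differ by at most one. Their difference is odd. The group $H_*(C/V_iC)$ is the cokernel of $V_i$ on $H_*(C)$, which gives the two cases. The last claim follows from Lemma \ref{lem:top}.
\end{proof}

Define
\[
W_L^{(i)}(s)=\max\bigl\{W_{L^i}(s^i-\lambda_i/2)+s_i,\ W_{L^i}(s^i+\lambda_i/2)-s_i\bigr\}.
\]

\begin{lem}\label{lem:lower}
We have $W_L(s)\ge W_L^{(i)}(s)$. If $s_i\ge a_i$, then $W_L(s)$ equals the first term of the maximum, and if $s_i\le-a_i$ it equals the second. If $\|\lambda_i\|\le1$, then $W_L=W_L^{(i)}$ if and only if $a_i\le1/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:edge}, $W_L(s)-s_i$ is a non-increasing function of $s_i$ and is constant for $s_i\ge a_i$. The first two claims now follow from \eqref{eq:sym}.

Suppose that $a_i\le1/2$. Then every $s\in\HH(L)$ has $|s_i|\ge a_i$, so $W_L=W_L^{(i)}$. Conversely, let $\|\lambda_i\|\le1$ and $s_i\ge0$. Then
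\[
2s_i\ge\|\lambda_i\|\ge W_{L^i}(s^i+\lambda_i/2)-W_{L^i}(s^i-\lambda_i/2),
\]
so the first term realizes the maximum. If $W_L=W^{(i)}_L$, it follows that $W_L(s+e_i)=W_L(s)+1$ whenever $s_i\ge0$. Hence $a_i<1$ by Lemma \ref{lem:edge}.
\end{proof}

\begin{lem}\label{lem:gamma}
We have $\gamma(L)\ge\gamma(L^i)\ge0$. If $\|\lambda_i\|=1$, then $\gamma(L)\ge\gamma(L^i)+1/2$.
\end{lem}

\begin{proof}
A maximum is at least the average of its terms, so
\[
W_L(s)\ge\tfrac12\bigl(W_{L^i}(s^i-\lambda_i/2)+W_{L^i}(s^i+\lambda_i/2)\bigr).
\]
By induction $W_L\ge0$. As $W_L$ takes values in $\frac12\Z$, it has a minimum, and $\gamma(L)\ge\gamma(L^i)$. If $\|\lambda_i\|=1$, the two values on the right are taken at adjacent points, so they differ by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Choose a nonzero group $\HFLh_d(L,s)$ with $s_i=a_i$, where $d$ is the $\delta$-grading. By Lemmas \ref{lem:top} and \ref{lem:edge}, $d=-W_L(u)$ for some $u$ with $u_i=a_i$. Lemma \ref{lem:lower} then gives
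\[
d\le-\gamma(L^i)-a_i .
\]
By \eqref{eq:mirror}, the group $\HFLh_{1-n-d}(\overline L,s)$ is nonzero, and $s_i=a_i(\overline L)$. The same argument for $\overline L$ gives
\[
1-n-d\le-\gamma(\overline{L^i})-a_i .
\]
Add the two inequalities.
\end{proof}

\section{Proof of the structure theorems}\label{sec:proof}

We first turn a bound on $a_i$ into a topological statement.

\begin{lem}\label{lem:removable}
For any link $L$, if $a_i\le1/2$ then $L_i$ is removable.
\end{lem}

\begin{proof}
We may assume that $L_i$ is not a split unknot. Deleting the components that are split unknots does not change $a_i$, so we may assume there are none. Let $X$ be the exterior of $L$. Let $\phi\in H^1(X)$ take the value $1$ on the meridian of $L_i$ and $0$ on the other meridians. By \cite[Theorem 1.1]{OSnorm}, the Thurston norm of $\phi$ is $2a_i-1$, which must therefore be zero.

So $\phi$ is dual to a surface whose components have non-negative Euler characteristic. Cap off inessential boundary curves and discard closed components. No disks remain, since $L$ has no split unknot, so the surface is a union of annuli. By joining adjacent boundary curves of opposite orientation, we may assume that the curves on each boundary torus are coherently oriented. The boundary then consists of one longitude of $L_i$ and $|l_{ij}|$ meridians of each $L_j$. The annulus containing the longitude extends to a disk bounded by $L_i$ that meets $L^i$ once.
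\end{proof}

A removable component stays removable in every sublink that contains it. No component of the Borromean rings is removable. Hence
\begin{equation}\label{eq:bor}
a_i(L)\ge1\quad\text{whenever $L_i$ lies in a Borromean sublink of $L$.}
\end{equation}

\begin{lem}\label{lem:forest}
Let $L$ be two-sided. Then every $|l_{ij}|\le1$ and the linking graph is a forest. If this forest has $e$ edges, then $\gamma(L)\ge e/2$.
\end{lem}

\begin{proof}
For a sublink with two components, Theorem \ref{thm:ineq} gives $2a_i\le1$. By Lemma \ref{lem:removable} the sublink is an unlink or a Hopf link. So $|l_{ij}|\le1$. For any sublink whose linking graph is a forest with $e$ edges, we can delete leaves one at a time and apply Lemma \ref{lem:gamma} to get $\gamma\ge e/2$. The same holds for its mirror image.

Suppose that the linking graph has a cycle. Pass to the sublink formed by a shortest cycle, of length $m\ge3$. Deleting a component $L_i$ leaves a path with $m-2$ edges, so Theorem \ref{thm:ineq} gives $2a_i\le1$. Then $L_i$ is removable, although it links two components. This is a contradiction.
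\end{proof}

Theorem \ref{thm:ineq} becomes weaker as the number of trees grows. For many trees we use instead the order of vanishing of the Alexander polynomial. The idea of playing this against the sign of the $H$-function is taken from Gorsky, Lidman, Liu and Moore \cite{GLLM}, who use it for Brunnian links.

We need the following theorem of Lescop \cite{Lescop} and Turaev \cite[Chapter III]{Turaev}. Let $Y$ be a closed oriented $3$-manifold with $H_1(Y)=\Z^c$ and Alexander polynomial $\Delta_Y$. If $c\ge4$, then $\Delta_Y(1,\dots,1)=0$. If $c=3$, then $\pm\Delta_Y(1,1,1)$ is the square of the triple cup product of a basis of $H^1(Y)$.

\begin{lem}\label{lem:order}
Let $L$ be any link whose linking graph is a forest with $c\ge3$ trees, and suppose that every $|l_{ij}|\le1$. Then, up to a power of $t$,
\[
\Delta_L(t,\dots,t)=(t-1)^nQ(t)
\]
for a Laurent polynomial $Q$. We have $Q(1)=0$ if $c\ge4$. We also have $Q(1)=0$ if $c=3$ and every sublink with one component in each tree is an unlink. If $n=c=3$, then $|Q(1)|=\bar\mu_{123}(L)^2$.
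\end{lem}

\begin{proof}
Let $Y$ be the surgery on $L$ with coefficient $-\sum_{j\neq i}l_{ij}$ on $L_i$. The relations among the meridians $m_i$ in $H_1(Y)$ are $\sum_jl_{ij}(m_j-m_i)=0$. Working inward from the leaves, we see that they say exactly that $m_i=m_j$ for every edge $ij$. So $H_1(Y)=\Z^c$, with one generator for each tree. The core of the $i$th surgery torus represents $\pm m_i$. The Dehn filling formula for torsion \cite[Chapter VII]{Turaev} shows that the image of $\Delta_L$ in $\Z[H_1(Y)]$ is $\Delta_Y\prod_i(m_i-1)$, up to a unit. Thus we can take $Q(t)=\pm\Delta_Y(t,\dots,t)$, and the case $c\ge4$ follows.

Let $c=3$, and let $T_1,T_2,T_3$ be the sublinks given by the trees. Each $T_k$ bounds a Seifert surface $\Sigma_k$ disjoint from the other two sublinks. These surfaces cap off in $Y$, and the triple cup product is $\pm\Sigma_1\cdot\Sigma_2\cdot\Sigma_3$.

This intersection number is defined for any three $2$-chains, each of which misses the boundaries of the other two. It depends only on the boundaries. Indeed, it is the linking number of $\partial\Sigma_1$ with the cycle $\Sigma_2\cap\Sigma_3$, so it does not depend on the choice of $\Sigma_1$, and likewise for the other two chains.

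We may therefore replace $\Sigma_k$ by a sum of Seifert surfaces for the individual components of $T_k$, each missing the other two trees. The number becomes the sum of the corresponding numbers for the sublinks with one component in each tree. For such a sublink the number is $\pm\bar\mu_{123}$ \cite{Cochran}, and for an unlink it is zero.
\end{proof}

For a function $f$ on $\HH(L)$, put $\nabla_kf(s)=f(s)-f(s-e_k)$ and $\nabla=\nabla_1\cdots\nabla_n$. When $\nabla f$ has finite support, put
\[
\Pi(f)=\sum_s\nabla f(s)\,t^{|s|}.
\]
Note that $\nabla f=0$ if $f$ is independent of one of the variables. So for an $L$-space link with $n\ge2$ we have, up to a power of $t$,
\begin{equation}\label{eq:Pi}
\Pi(W_L)=\pm2\Delta_L(t,\dots,t).
\end{equation}
If $f$ itself has finite support, then
\begin{equation}\label{eq:finite}
\Pi(f)=(1-t)^n\sum_sf(s)\,t^{|s|}.
\end{equation}

\begin{lem}\label{lem:three}
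A two-sided link with three components and vanishing linking numbers is the unlink or the Borromean rings. The weight function of the Borromean rings is $\|s\|$ for $s\neq0$ and is $2$ at $s=0$. In particular they have $\gamma=1$.
\end{lem}

\begin{proof}
By the proof of Lemma \ref{lem:forest}, the two-component sublinks are unlinks. They have $a_i=0$, so their weight function is $\|s\|$ by Lemma \ref{lem:lower}. Theorem \ref{thm:ineq} gives $a_i(L)\le1$ for each $i$. By Lemma \ref{lem:lower}, $W_L(s)=\|s\|$ for $s\neq0$. Hence $W_L(0)$ is $0$ or $2$.

If $W_L(0)=0$, then every $a_i=0$, and $L$ is the unlink by Lemma \ref{lem:removable}. If $W_L(0)=2$, then \eqref{eq:Pi}, \eqref{eq:finite} and Lemma \ref{lem:order} give $\bar\mu_{123}(L)=\pm1$. By \cite{GLLM}, a three-component Brunnian $L$-space link with $\bar\mu_{123}=\pm1$ is the Borromean rings. Since the Borromean rings are two-sided and non-trivial, they do fall in this second case.
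\end{proof}

\begin{lem}\label{lem:distinct}
A Borromean sublink $B$ of a two-sided link meets each tree of the linking graph in at most one vertex.
\end{lem}

\begin{proof}
Suppose that a tree contains at least two vertices of $B$. Let $T$ be the smallest subtree containing those vertices, and pass to the sublink $T\cup B$, which has $m$ components, say. If some component of $B$ is not in $T$, call it $L_i$. Otherwise let $L_i$ be a leaf of $T$, which belongs to $B$ by minimality. In both cases, deleting $L_i$ leaves a tree with $m-2$ edges. Theorem \ref{thm:ineq} and Lemma \ref{lem:forest} give $2a_i\le1$, which contradicts \eqref{eq:bor}.
\end{proof}

\begin{prop}\label{prop:leaf}
Let $L$ be two-sided. Suppose that $L_i$ has degree at most one in the linking graph and lies in no Borromean sublink. Then $a_i\le1/2$.
\end{prop}

\begin{proof}
We use induction on $n$. Let $c$ be the number of trees, so that the linking graph has $n-c$ edges.

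\smallskip
\noindent\textit{Case 1: $c\le2$.} If $L_i$ has degree zero, then Theorem \ref{thm:ineq} and Lemma \ref{lem:forest} give $2a_i\le c-1\le1$. If $L_i$ has degree one, they give $2a_i\le c\le2$, and now $2a_i$ is odd. This case includes the start of the induction.

\smallskip
\noindent\textit{Case 2: $c=3$ and $L$ has a Borromean sublink $B$.} By Lemma \ref{lem:distinct}, each tree contains exactly one vertex of $B$. Since $L_i$ is not in $B$, it has degree one. We can pass from $L^i$ to $B$ by deleting $n-4$ leaves one at a time. By Lemmas \ref{lem:gamma} and \ref{lem:three}, both $\gamma(L^i)$ and $\gamma(\overline{L^i})$ are at least $1+(n-4)/2$. Theorem \ref{thm:ineq} gives $2a_i\le1$.

\smallskip
\noindent\textit{Case 3: $c\ge4$, or $c=3$ and $L$ has no Borromean sublink.} Put $D=W_L-W_L^{(i)}$. By Lemma \ref{lem:lower} we have $D\ge0$, and it is enough to prove that $D=0$.

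We first show that $D$ has finite support. It vanishes when $|s_i|\ge a_i$. Let $k\neq i$. By induction and Lemma \ref{lem:lower}, $W_{L^k}=W_{L^k}^{(i)}$. Let $K=L\setminus(L_i\cup L_k)$, and let a prime denote deletion of the coordinates $i$ and $k$. Apply Lemma \ref{lem:lower} in the $k$th coordinate, once to $L$ and once to $L^i$. For $s_k$ larger than a constant that does not depend on the other coordinates, we find that both $W_L(s)$ and $W_L^{(i)}(s)$ equal
\[
s_k+\max_{\pm}\Bigl\{W_K\bigl(s'-\lambda_k'/2\mp\lambda_i'/2\bigr)\pm\bigl(s_i-l_{ik}/2\bigr)\Bigr\}.
\]
So $D(s)=0$ for such $s$. Since $D(-s)=D(s)$, the support of $D$ is finite.

By Lemmas \ref{lem:order} and \ref{lem:three} and by \eqref{eq:Pi}, the polynomial $\Pi(W_L)$ is divisible by $(1-t)^{n+1}$. We claim that the same is true of $\Pi(W_L^{(i)})$.

If $L_i$ has degree zero, then $W_L^{(i)}(s)=W_{L^i}(s^i)+|s_i|$, and so $\Pi(W_L^{(i)})=0$. Suppose that $L_i$ has degree one, with neighbor $L_j$. As in the proof of Lemma \ref{lem:lower}, the maximum defining $W^{(i)}_L$ is realized by its first term for $s_i\ge1/2$ and by its second term for $s_i\le-1/2$. So $\nabla_iW_L^{(i)}$ is $1$ for $s_i\ge3/2$ and is $-1$ for $s_i\le-1/2$. For $s_i=1/2$ it is
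\[
W_{L^i}(s^i-\lambda_i/2)-W_{L^i}(s^i+\lambda_i/2)=-l_{ij}\,\nabla_jW_{L^i}(s^i+e_j/2).
\]
Applying the remaining operators $\nabla_k$ gives
\[
\Pi(W_L^{(i)})=-l_{ij}(1-t)\,\Pi(W_{L^i}).
\]
The link $L^i$ has $n-1$ components and $c$ trees, and it satisfies the hypothesis of Case 3. So $\Pi(W_{L^i})$ is divisible by $(1-t)^n$, and the claim follows.

Thus $\Pi(D)$ is divisible by $(1-t)^{n+1}$. By \eqref{eq:finite}, $\sum_sD(s)=0$. Since $D\ge0$, we conclude that $D=0$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Distinct Borromean sublinks of a two-sided link have no component in common.
\end{lem}

\begin{proof}
We may assume that $L$ is the union of the two sublinks. Suppose that they share two components, so that $n=4$. Deleting an unshared component $L_i$ leaves the Borromean rings. Then Theorem \ref{thm:ineq} gives $2a_i\le3-2$, which contradicts \eqref{eq:bor}.

Now suppose that they share one component. Index the components so that the sublinks are $L_0\cup L_1\cup L_2$ and $L_0\cup L_3\cup L_4$. By the previous paragraph, $L$ has no other Borromean sublink.

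An edge of the linking graph must join $\{1,2\}$ to $\{3,4\}$. Suppose that there is an edge at $L_2$. By Lemma \ref{lem:distinct} there is only one, so $L^1$ consists of the Borromean rings and a leaf. Both $\gamma(L^1)$ and $\gamma(\overline{L^1})$ are then at least $3/2$, and Theorem \ref{thm:ineq} gives $2a_1\le1$. This contradicts \eqref{eq:bor}. By symmetry there is no edge at $L_1$ either, so all linking numbers vanish.

Theorem \ref{thm:ineq} now gives $a_j\le1$ for $1\le j\le4$. By Proposition \ref{prop:leaf}, for these $j$ the link $L^j$ is the split union of the Borromean rings and an unknot, and $L^0$ is an unlink. Let $\chi$ and $\chi'$ be the indicator functions of $\{s_0=s_1=s_2=0\}$ and $\{s_0=s_3=s_4=0\}$, and define the integer-valued function $D$ by
\[
W_L(s)=\|s\|+2\chi(s)+2\chi'(s)+2D(s).
\]
By Lemmas \ref{lem:lower} and \ref{lem:three}, $D$ is supported on a finite part of the $s_0$-axis. The inequality $W_L\ge W_L^{(3)}$ shows that $D(0)\ge-1$ and that $D(s)\ge0$ for $s\neq0$.

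The operator $\nabla$ kills $\|s\|$, $\chi$ and $\chi'$. So Lemma \ref{lem:order}, together with \eqref{eq:Pi} and \eqref{eq:finite}, gives $\sum_sD(s)=0$. As $D(-s)=D(s)$, the number $D(0)$ is even, and hence non-negative. Therefore $D=0$. But then $W_L(0)=4$ and $W_L(e_0)=1$, which contradicts Lemma \ref{lem:edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Part (1) is Lemma \ref{lem:forest}. Part (2) is Lemmas \ref{lem:distinct} and \ref{lem:disjoint}. Part (3) follows from Proposition \ref{prop:leaf} and Lemma \ref{lem:removable}.
\end{proof}

The next lemma is a standard use of the surgery exact triangle; compare the examples in \cite{YLiu}.

\begin{lem}\label{lem:add}
If $L$ has type $\varepsilon$, then a link obtained from $L$ by adding a removable component has both of the types $(\varepsilon,1)$ and $(\varepsilon,-1)$.
\end{lem}

\begin{proof}
Adding a split unknot changes each large surgery by a connected sum with a lens space. Suppose instead that we add a meridian of $L_j$, with coefficient $\sigma m$, where $\sigma=\pm1$ and $m\ge1$. By a slam dunk, the result is the surgery $Y_m$ on $L$ in which $p_j$ is replaced by $p_j-\sigma/m$. Let $Y$ be the surgery in which $p_j$ is unchanged.

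When all the $\varepsilon_ip_i$ are large, $Y$ and $Y_1$ are $L$-spaces. Their linking matrices are diagonally dominant with the same diagonal signs, so the two determinants have the same sign. Hence $|H_1(Y_{m+1})|=|H_1(Y_m)|+|H_1(Y)|$. The manifolds $Y$, $Y_m$ and $Y_{m+1}$ form a surgery triad, so every $Y_m$ is an $L$-space by \cite[Proposition 2.1]{OSlens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The links in the statement are two-sided by Lemma \ref{lem:add}. Conversely, let $L$ be two-sided. If $n\le5$, then $L$ has at most one Borromean sublink by Lemma \ref{lem:disjoint}. So in either case, let $B$ be the Borromean sublink if there is one, and the empty link otherwise.

If $L\neq B$, some tree contains a vertex outside $B$. This tree is a single vertex or has at least two leaves, and it meets $B$ at most once. So some component outside $B$ has degree at most one. It is removable by Theorem \ref{thm:structure}. Delete it and use induction.
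\end{proof}

\section{Application to mixed signs and amphichiral links}\label{sec:app}

\begin{lem}\label{lem:mixed}
If $p,q,r\ge1$, then $(p,q,-r)$ surgery on the Borromean rings is not an $L$-space.
\end{lem}

\begin{proof}
Nonzero integral surgery on two of the components gives a connected sum $Y$ of lens spaces. The third component becomes a null-homologous knot $K\subset Y$ of genus at most one. By the integer surgery formula \cite{OSint}, the group $HF_{\mathrm{red}}(Y_m(K))$ is the same for all $m\ge1$, up to grading. By mirroring, it is also the same for all $m\le-1$.

Applying this to each component in turn, we see that $(p,q,-r)$ surgery is an $L$-space if and only if $(1,1,-1)$ surgery is. The latter is $+1$ surgery on the figure-eight knot, which is not an $L$-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Lemma \ref{lem:add} shows that (2) implies (1).

Next we check that (1) passes to sublinks. Fill all the components except $L_i$, with coefficients of large absolute value. We obtain a rational homology solid torus with infinitely many $L$-space slopes, and these accumulate at the meridian of $L_i$. By the theorem of Rasmussen and Rasmussen \cite{RR}, a set of $L$-space slopes with more than one element is either a closed interval or the complement of the rational longitude. The meridian is not the rational longitude, because the linking matrix of the surgery on $L^i$ is diagonally dominant. So the meridional filling is an $L$-space, and $L^i$ satisfies (1).

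Now suppose that $L$ satisfies (1). Then $L$ is two-sided, and by Lemma \ref{lem:mixed} it has no Borromean sublink. Theorem \ref{thm:class} shows that it is a forest of unknots.
\end{proof}

An amphichiral $L$-space link is two-sided, so Theorems \ref{thm:structure} and \ref{thm:class} apply to it.

\begin{cor}
The Borromean rings are the only amphichiral hyperbolic $L$-space link with at most five components. Any other amphichiral hyperbolic $L$-space link would contain two disjoint copies of the Borromean rings.
\end{cor}

\begin{proof}
A removable component makes the exterior either boundary-reducible or annular, so a hyperbolic link has none. Apply Theorem \ref{thm:class} and Lemma \ref{lem:disjoint}.
\end{proof}

\begin{cor}\label{cor:cycle}
An amphichiral link whose linking graph contains a cycle is not an $L$-space link.
\end{cor}

\begin{proof}
This follows from Theorem \ref{thm:structure}(1).
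\end{proof}

\begin{exmp}
Let $G$ be a simple planar graph that contains a cycle, and let $L$ be its flat fully augmented chainmail link \cite{Agol}. Reflection in the projection plane preserves $L$, and the linking graph of $L$ is the barycentric subdivision of $G$. Agol's theorem says that $L$ has the type that is positive on the vertex loops and negative on the crossing loops. By the reflection it also has the opposite type. Corollary \ref{cor:cycle} shows that it has neither of the two constant types.
\end{exmp}

\end{document}
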